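\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bm}{\mathbf{m}}
\begin{document}

\title{Binary additive irreducibility of sets\\ with restricted prime factors}
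\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cT$ be a set of primes of any density strictly between $0$ and $1$. We prove that the integers composed of primes from $\cT$ do not form a sumset, even after finitely many changes. Elsholtz and Harper had excluded sums of three sets. More generally, after sifting the integers by any positive proportion of the primes, no subset of positive relative density is a sumset. Ostmann's conjecture, recently settled by OpenAI, corresponds to sifting by all the primes.
\end{abstract}

\section{Introduction}

The following notion goes back to Ostmann \cite{Ostmann}.

\begin{definition}
A set $\cS$ of positive integers is \emph{asymptotically additively irreducible} if it differs in infinitely many elements from every sumset $\A+\B=\{a+b:a\in\A,\ b\in\B\}$, where $\A$ and $\B$ are sets of positive integers with at least two elements each.
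\end{definition}

Ostmann conjectured that the primes have this property. Elsholtz \cite{E2001} showed that both summands in a decomposition of the primes would have counting function $x^{1/2}(\log x)^{O(1)}$, and that three summands are impossible. Green and Harper \cite{GH} derived the conjecture from a conjectural inverse theorem for the large sieve; see \cite{CMPY} for later work on that problem. An unconditional proof of Ostmann's conjecture appears in a recent preprint of OpenAI \cite{OpenAI}.

One would like to know whether irreducibility is special to the primes or is a general feature of sets with restricted prime factors. The basic examples are the semigroups
\[ \cQ(\cT)=\{n\geq 1: p\mid n\Rightarrow p\in\cT\}, \]
where $\cT$ is a set of primes of density $0<\tau<1$. Elsholtz \cite{E2006} proved that a decomposition of $\cQ(\cT)$ must satisfy $\A(x)\B(x)\ll x(\log x)^{2\tau}$, where $\A(x)$ is the counting function of $\A$. Elsholtz and Harper \cite[Theorem 2.4, Corollary 2.5]{EH} obtained $\A(x),\B(x)\ll x^{1/2}(\log x)^4$ and excluded ternary decompositions. Very thin sets $\cT$ have been treated by other means in \cite{GHS}. The following question remained.

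\begin{problem}\label{prob}
Is $\cQ(\cT)$ asymptotically additively irreducible when $0<\tau<1$?
\end{problem}

The question is a delicate one. If $\cT$ consists of $2$ and the primes $1\bmod 4$, then $\cQ(\cT)$ makes up a positive proportion of the sums of two squares, and these do form a sumset. (Their decompositions are studied in \cite{ES}.)

\section{Announcement of results}

\subsection{Semigroups generated by primes}
We call a set of primes \emph{dense} if, for some $\kappa>0$ and all large $y$, it has at least $\kappa y/\log y$ elements in $(y/2,y]$. The answer to Problem \ref{prob} is yes, and $\cT$ need not even have a density.

\begin{theorem}\label{thm:semigroup}
Suppose that both $\cT$ and its complement in the primes are dense. Then $\cQ(\cT)$ is asymptotically additively irreducible.
\end{theorem}

This covers every $\cT$ with $\sum_{p\le x,\,p\in\cT}(\log p)/p=\tau\log x+C+o(1)$ and $0<\tau<1$, which is the hypothesis of \cite{EH}.

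\subsection{General sifted sets}
For a set $\cP_0$ of primes put $V(x)=\prod_{p\le x,\,p\in\cP_0}(1-1/p)$.

\begin{theorem}\label{thm:sifted}
Let $\cP_0$ be dense. Let $\cS$ be a set of positive integers containing no multiple of any $p\in\cP_0$, except possibly $p$ itself. If $\limsup_{x\to\infty}\cS(x)/(xV(x))>0$, then $\cS$ is asymptotically additively irreducible.
\end{theorem}

Taking both $\cP_0$ and $\cS$ to be the set of all primes recovers Ostmann's conjecture. Both theorems come from a statement about finite sets.

\begin{theorem}\label{thm:finite}
Fix a dense set $\cP_0$ and $C_0\ge1$. Suppose that $\A,\B\subseteq[1,N]$ each have at least $\sqrt N(\log N)^{-C_0}$ elements, and that no element of $\A+\B$ is divisible by a prime $p\in\cP_0$ with $p\le\sqrt N$. Then $|\A+\B|=o(NV(N))$ as $N\to\infty$, uniformly in $\A$ and $\B$.
\end{theorem}

No estimate for $|\A||\B|$ could prove this: there are sets of squares that satisfy the hypotheses and have $|\A||\B|\gg NV(N)$, see \cite{E2006}.

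\subsection{The method and its sources}
We show that almost all elements of $\A$ and $\B$ lie on quadratics, and then count the values of a binary quadratic form. The architecture of the first step is due to OpenAI \cite{OpenAI}. We take from there the repeated Cauchy--Schwarz ``transfers'' applied to a positive statistic, the final gain from rearranging many small primes, and the amplified moment argument that finds a common centre for translated quadratic characters. In particular, Section \ref{sec:centre} follows \cite[Section 3]{OpenAI} closely, though with much weaker correlations.

In \cite{OpenAI} every prime is available for sieving. The larger sieve is then nearly sharp, and forces each summand to be equidistributed in about half of the residue classes. That proof also uses the fact that the sumset covers the primes. We have neither piece of information, and we use two new arguments instead.

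First, Proposition \ref{prop:flat} produces test functions with small Fourier coefficients from the sieve conditions alone. Its proof combines a majorant argument, akin to one used for the squares in \cite{Lambda4}, with a version of the differenced larger sieve of Green and Harper \cite{GH} that works for any positive proportion of the primes. Second, we attach independent auxiliary primes to each lowest branch of the tree of transfers. This reduces the finite field input to the short Lemma \ref{lem:field}, and characters of order greater than two need no separate treatment.

Our method saves any power of $\log N$ but not a power of $N$, so it does not prove the conjecture of Green and Harper. It needs small sieving primes, so it does not apply to the smooth numbers.

\section{Some background results}

Throughout, $N$ is large, $L=\log N$, $e(x)=e^{2\pi ix}$, and $\E$ is the uniform average over a finite set. A bar over a residue denotes its inverse. We write $\chi_p$ for the Legendre symbol and $\nu_\A(p)$ for the number of classes modulo $p$ that meet $\A$.

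\subsection{Standard lemmas}
For the first two lemmas, and for Selberg's upper bound sieve, see \cite{FI}.

\begin{lemma}[Large sieve]\label{lem:large}
\emph{(a)} If $\xi$ runs over distinct fractions modulo $1$ with denominators at most $\sqrt N$, then
$\sum_{|n|\le2N}|\sum_\xi c_\xi e(n\xi)|^2\ll N\sum|c_\xi|^2$.

\emph{(b)} A subset of $[1,x]$ that misses $\omega(p)$ classes modulo each prime $p$ has at most $(x+Q^2)/\sum_{q\le Q}\mu^2(q)\prod_{p\mid q}\frac{\omega(p)}{p-\omega(p)}$ elements.

\emph{(c)} Summing over primitive characters of conductor at most $Q$, we have
$\sum_\chi|\sum_{n\le x}a_n\chi(n)|^2\ll(x+Q^2)\sum|a_n|^2$.
\end{lemma}

\begin{lemma}[Larger sieve]\label{lem:larger}
Let $\pi_p$ be the distribution modulo $p$ of a random element of $\A\subseteq[1,N]$. Then
\[ \sum_{p\le y}\frac{\log p}{\nu_\A(p)}\le\sum_{p\le y}\log p\sum_{x\bmod p}\pi_p(x)^2\le L+O(y/|\A|). \]
\end{lemma}

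\begin{lemma}[Heath-Brown {\cite[Corollary 2]{HB}}]\label{lem:HB}
Summing over real primitive characters of conductor at most $Q$, we have
\[ \sum_\chi\Big|\sum_{n\le x}a_n\chi(n)\Big|^2\ll_\epsilon(Qx)^\epsilon(Q+x)\sum_{n_1n_2=\square}|a_{n_1}a_{n_2}|. \]
\end{lemma}

\begin{lemma}\label{lem:misc}
\emph{(a) (Bonami \cite{Bonami})} For $a_d\ge0$ supported on finitely many squarefree $d$,
$\sum_{d_1\cdots d_{2h}=\square}a_{d_1}\cdots a_{d_{2h}}\le(\sum_d(2h)^{\omega(d)}a_d^2)^h$, where $\omega(d)$ counts the prime factors of $d$.

\emph{(b) (Weyl; see \cite[Section 4]{GT})} If $0<\delta<1/2$ and $|\sum_{i\in I}e(\alpha i^2+\beta i)|\ge\delta H$ for an interval $I\subseteq[0,H]$, then $\|v\alpha\|\le\delta^{-O(1)}H^{-2}$ for some integer $1\le v\le\delta^{-O(1)}$.

\emph{(c) (Balog--Szemer\'edi--Gowers; see \cite[Section 2.5]{TV})} If $K\ge2$ and $a_1-a_2=a_3-a_4$ has at least $|\A|^3/K$ solutions in $\A$, then some $\A'\subseteq\A$ has $|\A'|\ge K^{-O(1)}|\A|$ and $|\A'-\A'|\le K^{O(1)}|\A'|$.
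\end{lemma}

\subsection{The local structure of a summand}

\begin{definition}
Let $0<c\le1/3$ and $C\ge1$. For $\A\subseteq[1,N]$, call an odd prime \emph{good} if $\nu_\A(p)\le(1-c)p$. Let $\cG$ be the set of good primes in $(\exp(L^{1/200}),\exp(L^{1/100})]$, and let $\cP(y)$ be the set of primes $p\in(y/2,y]$ with $\nu_\A(p)\le(1-L^{-C})p$. We call $\A$ \emph{$(c,C)$-sifted} if
\[ |\cP(y)|\ge\frac{cy}{\log y}\quad(L\le y\le\sqrt N),\qquad
\sum_{\substack{p\le N^{1/4}\\ p\text{ good}}}\frac{\log p}{p}\ge cL,\qquad\sum_{p\in\cG}\frac1p\ge c\log L. \]
\end{definition}

This property passes to subsets.

\begin{lemma}\label{lem:local}
The sets $\A,\B$ of Theorem \ref{thm:finite} are $(c,C)$-sifted, with $C=C_0+1$ and $c=c(\kappa,C_0)$. Moreover $|\A|,|\B|\ll\sqrt NL^{C+1}$.
\end{lemma}

\begin{proof}
We have $\nu_\A(p)+\nu_\B(p)\le p$ for $p\in\cP_0$, $p\le\sqrt N$. By Lemma \ref{lem:larger}, only $O(y/(L\log y))$ primes in $(y/2,y]$ have $\nu_\B(p)<pL^{-C}$. This gives the first condition for $\A$, and by symmetry for $\B$. The upper bounds follow from Lemma \ref{lem:large}(b). Lemma \ref{lem:larger} also shows that the primes $p\le N^{1/4}$ with $\nu_\B(p)<cp$ have $\sum(\log p)/p\le c(L+1)$. For small $c$ this gives the second condition.

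The primes of $\cP_0$ in the interval defining $\cG$ have reciprocal sum at least $2\kappa'\log L$, with $\kappa'=\kappa'(\kappa)>0$. Suppose that those with $\nu_\B(p)<cp$ contribute at least $\kappa'\log L$. Apply Lemma \ref{lem:large}(b) to $\B$ with the moduli $bp'$, where $b$ is a product of $j=\lfloor\log L\rfloor$ distinct such primes and $p'$ lies in the set $\cP(\sqrt N/b)$ belonging to $\B$. The denominator is
\[ \gg\sqrt NL^{-C-1}(2c)^{-j}\sum_b1/b\gg\sqrt NL^{-C-1}(\kappa'/4c)^j. \]
For small $c$ this contradicts the lower bound on $|\B|$. So the third condition holds too.
\end{proof}

\subsection{Sifted sets have many differences}

\begin{lemma}\label{lem:diff}
There is $\delta=\delta(c)>0$ such that every $(c,C)$-sifted set with $|\A|\ge N^{1/3}$ satisfies $|\A-\A|>N^\delta|\A|$.
\end{lemma}

\begin{proof}
Put $t=\lceil6/c\rceil$. Let $p\ge t$ be good, let $\pi$ be the distribution of $\A$ modulo $p$, and put $\rho(h)=\sum_x\sqrt{\pi(x)\pi(x+h)}$. Then $\sum_h\rho(h)=(\sum\sqrt\pi)^2\le(1-c)p$. Also $\sqrt{1-\rho(h)}$ is subadditive, being a multiple of the $\ell^2$ distance from $\sqrt\pi$ to its translate. Hence the $t$-fold sumset of $\{h:\rho(h)\ge1-c/2t^2\}$ is not all of $\F_p$, and by the Cauchy--Davenport theorem this set has at most $p/t+1$ elements. So $\sum_h\rho(h)^j\le3p/t$ for a suitable $j=j(c)$.

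Choose $a_1,\dots,a_j\in\A$ independently at random and put $\bd=(a_2-a_1,\dots,a_j-a_1)$. Given $\bd$, the element $a_1$ is uniform on a set $\A_\bd$. Let $\pi_\bd$ be its distribution modulo $p$. Grouping the vectors $\bd$ by their class modulo $p$ and using the Cauchy--Schwarz inequality, we get
\[ \E\Big(\sum_x\sqrt{\pi_\bd(x)}\Big)^2=\sum_{h,x,\bd}\sqrt{\Pr(\bd,\,a_1\equiv x)\Pr(\bd,\,a_1\equiv x+h)}\le\sum_h\rho(h)^j. \]
H\"older's inequality gives $\sum\pi_\bd^2\ge(\sum\sqrt{\pi_\bd})^{-2}$, so $\E\sum\pi_\bd^2\ge t/3p$ by convexity. Apply Lemma \ref{lem:larger} to $\A_\bd$ with $y=N^{1/4}$, and take expectations. Since $\E|\A_\bd|^{-1}\le|\A-\A|^{j-1}/|\A|^j$, we obtain
\[ 2L-O(1)\le L+O\big(N^{1/4}|\A-\A|^{j-1}/|\A|^j\big). \]
The lemma follows with $\delta=1/(20j)$.
\end{proof}

\section{A general machinery}

\subsection{A general structure theorem}

\begin{theorem}\label{thm:general}
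Fix $c$, $C$ and $\epsilon>0$, and let $N$ be large. Let $\A$ be $(c,C)$-sifted with $|\A|\ge\sqrt NL^{-C}$. Then there are coprime integers $u,v$ and a squarefree integer $d$, with $1\le v,|d|\le N^\epsilon$ and $|u|\le N^{1+\epsilon}$, such that at least $N^{1/2-\epsilon}$ elements of $\A$ have the form $(dx^2+u)/v$ with $x$ a positive integer.
\end{theorem}

For the rest of this section $\A$ is as in the theorem, and
\[ \eta=L^{-C},\qquad \Delta=\exp(L^{9/10}),\qquad Z=\exp((\log L)^2). \]
Call $f:\F_p\to\mathbb{R}$ \emph{admissible} if it has mean zero and mean square at most $1$. Its \emph{transform} is $g(r)=p^{-1/2}\sum_xf(x)e(-rx/p)$. Thus $g(0)=0$, $g(-r)=\overline{g(r)}$ and $\sum|g|^2\le p$.

For odd $p$ choose a set $\Omega_p\subseteq\F_p$ that contains $\A\bmod p$ and has $\alpha_pp=\max(\nu_\A(p),(p+1)/2)$ elements. When $\alpha_p<1$ put
\[ f_p=(1_{\Omega_p}-\alpha_p)/\sqrt{\alpha_p(1-\alpha_p)}. \]
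This function is admissible, with mean square exactly $1$. If $p\in\cP(y)$, then $f_p\ge\eta$ on $\A$ and $|f_p|\le1/\eta$ everywhere. If $p$ is good, then $f_p\ge\sqrt c$ on $\A$.

Finally, fix an even Schwartz function $w\ge0$ with $w\ge1$ on $[0,1]$ and $\widehat w$ supported in $[-1,1]$.

\subsection{Outline proof of Theorem \ref{thm:general}}

The first proposition supplies the test functions needed to prove the second.

\begin{proposition}\label{prop:flat}
There is $C_1=C_1(c,C)$ with the following property. For any $N^{1/3}\le P\le\sqrt N/L$ there are admissible functions $\varphi_X$ $(X\in\cP(P))$, with transforms bounded by $L^{C_1}$, such that $|\E_X\varphi_X(a)|\ge\eta/4$ for at least $\sqrt NL^{-C_1}$ elements $a\in\A$.
\end{proposition}

\begin{proposition}\label{prop:bias}
There are a set $\A'\subseteq\A$ with $|\A'|\ge\sqrt NL^{-C_1}$, a set $\cR$ of at least $\Delta/Z^3$ primes in $(\Delta/2,\Delta]$, signs $\epsilon_p$ and residues $t_p$ such that
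\begin{equation}\label{eq:bias}
\E_{a\in\A'}\,\epsilon_p\chi_p(a-t_p)\ge Z^{-3}\qquad(p\in\cR).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:centre}
In that situation there are coprime integers $u,v$, with $1\le v\le\Delta^{o(1)}$ and $|u|\le N\Delta^{o(1)}$, such that $vt_p\equiv u\bmod p$ for all $p$ in a set $\cR'\subseteq\cR$ of size $\Delta^{1-o(1)}$.
\end{proposition}

These imply Theorem \ref{thm:general} as follows. Put $\epsilon_p'=\epsilon_p\chi_p(v)$. By \eqref{eq:bias}, at least $|\A'|/2Z^3$ elements $a$ satisfy $\E_{p\in\cR'}\epsilon'_p\chi_p(va-u)\ge1/2Z^3$. For these write $va-u=dx^2$ with $d$ squarefree, so that $|d|\le N^{1+o(1)}$. At most $L$ primes divide $x$, and therefore $\E_{p\in\cR'}\epsilon'_p\chi_p(d)\ge Z^{-4}$.

Raise this inequality to the power $m=\lceil L^{1/10}\rceil$. We get a sum $\sum_na_n(\frac dn)\ge Z^{-4m}=N^{-o(1)}$ of length $\Delta^m=N^{1+o(1)}$. Its coefficients do not depend on $d$, and
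\[ \sum_{n_1n_2=\square}|a_{n_1}a_{n_2}|\le(2m/|\cR'|)^m=N^{-1+o(1)}. \]
By Lemma \ref{lem:HB} only $N^{o(1)}$ values of $d$ occur. One of them occurs for $N^{1/2-o(1)}$ elements $a$. It can occur at most $\sqrt{vN/|d|}+1$ times, so $|d|=N^{o(1)}$. \qed

\subsection{Proof of Proposition \ref{prop:flat}}

To any admissible functions $\varphi_X$ associate
\[ F(n)=\E_{X\in\cP(P)}\varphi_X(n)\cdot\E_{p\in\cP(\sqrt N/P)}f_p(n)=\sum_\xi c_\xi e(n\xi). \]
Here $\sum|c_\xi|^2\ll L^2/\sqrt N$, so $\sum_{|n|\le2N}F(n)^2\ll\sqrt NL^2$ by the large sieve. By the Cauchy--Schwarz inequality there is therefore $C_2=C_2(c,C)$ such that
\begin{equation}\label{eq:popular}
\E_{a\in\A}\E_X\varphi_X(a)\ge\eta/2\quad\Longrightarrow\quad\#\{a\in\A:|\E_X\varphi_X(a)|\ge\eta/4\}\ge\sqrt NL^{-C_2}.
\end{equation}
Let $K=L^{C_1}$ with $C_1\ge C_2+2$. Split $f_X$ into two admissible functions, according to whether its transform has modulus at most $K$ or greater than $K$. One of the two families satisfies the hypothesis of \eqref{eq:popular}. If it is the first, we are done. Suppose that it is the second. Let $F$ be formed from this family and let $\A_1$ be the set counted in \eqref{eq:popular}. Then $|F|\ge\eta^2/4$ on $\A_1$, and $\sum|c_\xi|\le N^{1/4}/K$.

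For $\ell\in\cP(K)$ expand $f_\ell(n)$ in the exponentials $e(rn/\ell)$, and let $\psi_\ell$ consist of the terms whose coefficients have modulus at most $\vartheta$. Put $\Psi=\E_\ell\psi_\ell$. The coefficients of $F$ and $\Psi$ are majorised by those of
\[ F^+(n)=\sum|c_\xi|e(n\xi),\qquad\Psi^+(n)=\vartheta\,\E_\ell\,\ell1_{\ell\mid n}. \]
We have $F^+(0)\Psi^+(0)\le\vartheta N^{1/4}$, and $\Psi^+(n)\ll\vartheta L$ for $0<|n|\le2N$. The Fej\'er kernel is non-negative, so
\[ \sum_{|n|\le2N}\Big(1-\frac{|n|}{2N}\Big)|F\Psi(n)|^2\le\sum_{|n|\le2N}\Big(1-\frac{|n|}{2N}\Big)|F^+\Psi^+(n)|^2\ll\vartheta^2\sqrt NL^4. \]
We may thus choose $\vartheta=L^{-O(1)}$, independently of $C_1$, so that $|\E_{a\in\A_1}\Psi(a)|\le\eta/2$. The coefficients of $f_\ell-\psi_\ell$ have $\ell^1$ norm at most $1/\vartheta$, and $f_\ell\ge\eta$ on $\A_1$. Hence there are non-zero residues $r_\ell$ with $\E_\ell|\E_{a\in\A_1}e(ar_\ell/\ell)|\ge\vartheta\eta/2$. Put $\Phi(n)=\E_\ell e(nr_\ell/\ell)$. By the Cauchy--Schwarz inequality, $|\Phi(a-a')|\ge L^{-O(1)}$ for a proportion $L^{-O(1)}$ of the pairs $a,a'\in\A_1$.

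Let $j=\lfloor L/(2\log K)\rfloor$. The frequencies of $\Phi^j$ have denominators at most $\sqrt N$, and each determines the multiset of primes $\ell$ that produces it. So the coefficients of $\Phi^j$ have sum $1$ and are at most $(j/|\cP(K)|)^j$. By the large sieve, the number of $|n|\le N$ with $|\Phi(n)|\ge L^{-O(1)}$ is at most $NK^{-j}L^{O(j)}\le N^{1/2+O(1/C_1)}$.

It follows that $a_1-a_2=a_3-a_4$ has at least $|\A_1|^3N^{-O(1/C_1)}$ solutions in $\A_1$. For large $C_1$, Lemma \ref{lem:misc}(c) now contradicts Lemma \ref{lem:diff}. \qed

\subsection{Proof of Proposition \ref{prop:bias}}\label{sec:tree}

\paragraph{Parameters.}
Let $l\ge3$ be a large constant, and put
\[ k=\lfloor l\log L\rfloor,\qquad\Lambda=l^k,\qquad S_j=\Lambda^{C_32^j}\quad(0\le j\le l). \]
The constant $C_3=C_3(c,C)$ is chosen below. In this subsection and the next, \emph{constants in an exponent of $\Lambda$ depend only on $c$ and $C$}, and not on $C_3$ until it has been chosen. All other implied constants may depend on $l$ and $C_3$. Note that $L^l\le\Lambda^{O(1)}$ and $S_j=L^{O(1)}$.

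The products of $k$ distinct primes of $\cG$ have reciprocal sum at least $(\frac c2\log L)^k/k!\ge\Lambda^{-O(1)}$. So for some $M\le\exp(kL^{1/100})$, the set $\cM$ of such products in $(M/2,M]$ has $|\cM|\ge M\Lambda^{-O(1)}$. Put
\[ R=(\Delta M^2/S_0)^{2^{l-1}},\quad P=\sqrt N/R,\quad U_0=(R/\Delta)^{1/2},\quad U_i=R^{2^{-i-1}}\quad(1\le i<l). \]
The sets $\cG$, $\cP(\Delta)$, $\cP(P)$, $\cP(U_i)$ are pairwise disjoint. Take $\varphi_X$ from Proposition \ref{prop:flat}, and let $\A'$ be the set of $a\in\A$ with $|\E_X\varphi_X(a)|\ge\eta/4$.

Call a primitive character $\psi$ of conductor at most $\Delta^{2^l}$ \emph{exceptional} if $|\sum_{p\in\cG\cap I}\psi(p)|>y/Z$ for some $y\in[\exp(L^{1/200}),2\exp(L^{1/100})]$ and some progression $I\subseteq[1,y]$ of modulus at most $Z$. After rounding $y$ and the endpoints of $I$, and lowering the threshold by a constant factor, only $Z^{O(1)}$ pairs $(y,I)$ need be considered. For each pair apply Lemma \ref{lem:large}(c) to the $t$-th power of the sum, where $t=\lceil2^{l+1}\log\Delta/\log y\rceil$. This shows that it gives $\ll t!\,Z^{O(t)}=\Delta^{o(1)}$ exceptions. Let $\cD$ consist of the primes of $\cP(\Delta)$ that divide no exceptional conductor. Then $|\cD|\gg\Delta/L$.

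\paragraph{Removing the quadratic part.}
For $D\in\cD$ put $c_t=\E_xf_D(x)\chi_D(x-t)$. Since $\sum_t\chi_D(x-t)\chi_D(x'-t)=D1_{x=x'}-1$, we have $f_D(x)=\sum_tc_t\chi_D(x-t)$ and $\sum c_t^2=1$. Let $\varphi_D$ be the sum of the terms with $|c_t|<1/Z$. The other terms have $\sum|c_t|\le Z$. By the same identity $\varphi_D$ is admissible, and
\begin{equation}\label{eq:pseudo}
\max_x|\varphi_D(x)|\ll Z,\qquad\max_t|\E_x\varphi_D(x)\chi_D(x-t)|\ll1/Z.
\end{equation}
If $\E_{a\in\A'}\E_D\varphi_D(a)\le\eta/2$, then $\E_D\max_t|\E_{a\in\A'}\chi_D(a-t)|\ge\eta/2Z$, and the proposition follows. We therefore assume that
\begin{equation}\label{eq:assume}
\E_{a\in\A'}\E_{D\in\cD}\varphi_D(a)>\eta/2,
\end{equation}
and derive a contradiction when $l$ is large.

\paragraph{States.}
Let $g_p$ be the transform of $\varphi_p$ for $p\in\cP(P)$, and of $f_p$ for $p$ in $\cG$ or $\cP(U_i)$. For $D\in\cD$ let $g_D$ be the indicator of $\F_D^*$, and let $\gamma_D$ be the transform of $\varphi_D$. For a product $q$ of such primes put
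\[ g_q(s)=\prod_{p\mid q}g_p\big(s\,\overline{q/p}\big). \]
An expression involving an inverse that does not exist is taken to be zero. Thus $g_q=0$ unless $q$ is squarefree, and $g_{qq'}(s)=g_q(s\overline{q'})g_{q'}(s\bar q)$.

A \emph{state of level $j$}, for $0\le j\le l$, is a quadruple $(X,Y,\bx,s)$. Here $X,Y$ are integers in $(P/2,P]$, the \emph{frequency} $s$ is a non-zero integer, and $\bx$ is a tuple consisting of
\begin{itemize}
\item $\max(2,2^j)$ elements of $\cD$,
\item $2^{j+1}$ elements of $\cM$,
\item $2^{j+1}$ elements of $\cP(U_i)$ for each $j\le i<l$.
\end{itemize}
Split $\bx=(\bu,\bd,\bh)$ as follows. The part $\bu$ consists of the entries from $\cP(U_j)$, and is empty if $j=l$. The part $\bd$ consists of the two entries from $\cD$ if $j=0$, and is empty otherwise. Write $u,d,h$ for the products of the entries of these parts, and $q=XYudh$. The parameters were chosen so that $q\asymp NS_j$, $q\le NS_j$, and
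\begin{equation}\label{eq:sizes}
h\asymp S_ju\qquad(j<l).
\end{equation}
We shall define functions $W_j$ on states of level $j$, supported on $|s|\ll S_j$. In particular, frequencies are smaller than all the primes occurring in $\bx$. Put
\[ I_j=S_j^{-1/2}\,\E_{X,Y\in\cP(P)}\E_\bx\sum_sg_q(s)W_j(X,Y,\bx,s). \]

\paragraph{Level zero.}
Define
\[ W_0=\sqrt{NS_0/q}\ \widehat w(sN/q)\prod_{D\mid d}\gamma_D\big(s\,\overline{q/D}\big), \]
and consider
\[ F=\E_X\varphi_X\cdot\E_D\varphi_D\cdot\E_{m\in\cM}\prod_{p\mid m}f_p\cdot\prod_{0\le i<l}\E_{p\in\cP(U_i)}f_p. \]
By \eqref{eq:assume}, the terms $n\in\A'$ alone give $\sum_nw(n/N)F(n)^2\ge\sqrt N\Lambda^{-O(1)}$. Expand the square as an average over two moduli, and apply Poisson summation. The coprime pairs of moduli give exactly $\sqrt NI_0$. Two moduli with a common factor have least common multiple less than $N$, so only the zero frequency survives, and it vanishes unless the moduli are equal. Equal moduli contribute at most $N\Lambda^{O(1)}/\sqrt{NS_0}$. So if $C_3$ is large enough, then
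\begin{equation}\label{eq:I0}
|I_0|\ge L^2\Lambda^{-C_4},\qquad C_4=C_4(c,C).
\end{equation}

\paragraph{The transfer.}
Let $j<l$. From now on, in sums over $\bu$ at the transfer step, terms with $u$ not squarefree are omitted; they do not contribute to $I_j$. For any integer $X\in(P/2,P]$ and any reduced class $r\bmod Xu$ put
\[ \Theta=\E_{Y\in\cP(P)}\E_\bh\sum_{s\equiv rYh\ (Xu)}g_{Yh}\big(s\,\overline{Xud}\big)W_j(X,Y,\bx,s). \]
Then $I_j=S_j^{-1/2}\E_{X\in\cP(P)}\E_{\bu,\bd}\sum_rg_{Xu}(r\bar d)\Theta$. Apply the Cauchy--Schwarz inequality, and then let $X$ run over all integers of $(P/2,P]$. This gives
\begin{equation}\label{eq:CS}
|I_j|^2\ll L\cdot S_j^{-1}\,\E_{\bu,\bd}\,u\sum_X\sum_r|\Theta|^2.
\end{equation}
On expanding the square we meet pairs $(Y_1,\bh_1,s_1)$, $(Y_2,\bh_2,s_2)$ with $(X,s_1s_2)=1$ and
\begin{equation}\label{eq:relation}
s_1Y_2h_2-s_2Y_1h_1=sXu
\end{equation}
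for some integer $s$. By \eqref{eq:sizes}, $|s|\ll S_j^2=S_{j+1}$.

Suppose that $s\ne0$. Then $X$ is coprime to $Y_1h_1Y_2h_2$ exactly when $(Y_1h_1,Y_2h_2)=1$. In that case \eqref{eq:relation} gives $s_1\overline{Xu}\equiv s\overline{Y_2h_2}\bmod Y_1h_1$ and $s_2\overline{Xu}\equiv-s\overline{Y_1h_1}\bmod Y_2h_2$. Hence in every case with $d$ squarefree,
\[ g_{Y_1h_1}\big(s_1\overline{Xud}\big)\,\overline{g_{Y_2h_2}\big(s_2\overline{Xud}\big)}=g_{Y_1Y_2h_1h_2d}(s). \]
(If $d$ is not squarefree then $W_0=0$.) Now $(Y_1,Y_2,(\bh_1,\bh_2,\bd),s)$ is a state of level $j+1$. For every such state, whether or not $Y_1,Y_2$ are prime, define
\begin{equation}\label{eq:W}
W_{j+1}=\E_\bu\,u\sum_{s_1,s_2}W_j(X,Y_1,(\bu,\bd,\bh_1),s_1)\,\overline{W_j(X,Y_2,(\bu,\bd,\bh_2),s_2)}.
\end{equation}
Here $X$ is determined by \eqref{eq:relation}, and a term is included only if
\begin{equation}\label{eq:valid}
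X\in\Z\cap(P/2,P],\qquad(X,s_1s_2)=1.
\end{equation}
With this definition \eqref{eq:CS} reads $|I_j|^2\ll L(I_{j+1}+J_j)$, where $J_j$ is the contribution of $s=0$.

Both $J_j$ and $I_l$ are controlled by one mean square. Let $n=2^{j+1}$, let $\bm=(m_1,\dots,m_n)$ be the entries of $\bx$ from $\cM$, and let $\E'$ average over the other entries. Put
\[ H_j=\frac1{S_jP^2|\cM|^n}\sum_s\E'\sum_{\substack{P/2<X,Y\le P\\(X,s)=1}}\ \sum_\beta\ \prod_{p\mid h}\big|g_p(s\,\overline{q/p})\big|^2\ \Big|\sum_{m_1\cdots m_n=\beta}W_j\Big|^2. \]
Only squarefree $h$, and hence only squarefree $\beta$, contribute.

\begin{lemma}\label{lem:meansquare}
$H_j\le\Lambda^{O(2^j)}$ for $0\le j\le l$.
\end{lemma}

We prove this in the next subsection. It says that the different factorisations of $\beta$ are nearly orthogonal.

\paragraph{Conclusion.}
If $s=0$ in \eqref{eq:relation}, then $s_1=s_2$, $Y_1=Y_2$ and $h_1=h_2$, by comparing the sizes of prime factors. The entries of $\bh$ outside $\cM$ are determined by $h$ up to $O(1)$ orderings. Also $|g_Y|\le L^{C_1}$, and by \eqref{eq:sizes} the number of tuples $\bh$ is at least $S_ju\Lambda^{-O(2^j)}$. Letting $Y$ run over all integers, we obtain
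\[ J_j\ll L^{2C_1+2}\Lambda^{O(2^j)}H_j/S_j,\qquad\text{so}\qquad J_j\le\Lambda^{C_52^j}/S_j \]
with $C_5=C_5(c,C)$. Now fix $C_3\ge2C_4+C_5$ large enough for \eqref{eq:I0}. By induction, $|I_j|\ge L^2\Lambda^{-C_42^j}$ for all $j\le l$.

At level $l$ we have $n=2^{l+1}$. The number of squarefree values of $\beta$ is at most
\[ M^n\Big(\sum_{p\in\cG}1/p\Big)^{kn}\Big/(kn)!\le M^nn^{-kn}. \]
Apply the Cauchy--Schwarz inequality to $I_l$, with the sum over factorisations of $\beta$ innermost, and use $|g_Xg_Y|\le L^{2C_1}$. This gives
\[ \Lambda^{-C_4n}\le|I_l|^2\ll L^{4C_1+4}S_lH_l\,(M/|\cM|)^nn^{-kn}\le\Lambda^{O(n)}n^{-kn}. \]
Taking $kn$-th roots, $2^{l+1}\le l^{O(1)}$ with an exponent depending only on $c$ and $C$. This is false for large $l$. \qed

\subsection{Proof of Lemma \ref{lem:meansquare}}

For $j=0$ each $\beta$ has at most $4^k$ factorisations, and the mean of $\prod|g_p|^2\prod|\gamma_D|^2$ over $X,Y$ is $O(1)$ by the Chinese remainder theorem. So let $j\ge1$.

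\paragraph{Histories.}
Unfold \eqref{eq:W} down to level zero. We get a binary tree with a state at each node. A \emph{history} is a choice of $(\bu,s_1,s_2)$ at each internal node, with frequencies in the ranges above. Its \emph{weight} is the product over the nodes of $u/\#\{\bu\}$. It is \emph{valid} if \eqref{eq:valid} holds at every node. Then $W_j$ is the sum, over valid histories, of the weight times one factor $W_0$ or $\overline{W_0}$ for each leaf. Each leaf carries two entries of $\bm$. We claim that when $(X,s)=1$,
\begin{equation}\label{eq:weight}
\text{the valid histories have total weight at most }\Lambda^{O(2^j)}.
\end{equation}

Consider a node of level $i+1$, in the notation of \eqref{eq:relation}. We have $(Y_1,s)=1$, by assumption at the root and by \eqref{eq:valid} elsewhere. So the pairs $(s_1,s_2)$ with $s\mid s_1Y_2h_2-s_2Y_1h_1$ form a lattice of determinant $|s|$. A valid pair is primitive in this lattice, since if it were $t$ times a lattice point then $t$ would divide $(X,s_1)$. It also lies in the region $|s_1|\ll S_i$, $|s_1Y_2h_2-s_2Y_1h_1|\ll|s|Ph_1/S_i$, which has area $O(|s|)$. A symmetric convex region of such area contains $O(1)$ primitive lattice points. Given $(s_1,s_2)$, each of the $2^{i+1}$ primes in $\bu$ divides a fixed non-zero integer of size at most $N$. So it has at most $L$ values, each of weight $O(L)$. Multiplying over the nodes gives $O(L^{j2^{j+1}})$, which proves \eqref{eq:weight}.

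\paragraph{The factor at a prime of $\cD$.}
Each entry $D\in\cD$ of $\bx$ belongs to exactly one node of level $1$. The two leaves below that node contribute $\gamma_D(z_1)\overline{\gamma_D(z_2)}$ or its conjugate. Define $T(y,\varrho)=\gamma_D(z_1)\overline{\gamma_D(z_2)}$ when $z_1-z_2=y$ and $z_1/z_2=\varrho$, and $T(y,1)=0$. Here $y,\varrho\in\F_D^*$. In terms of the state at that node, \eqref{eq:relation} gives
\[ y=s\,\overline{q/D},\qquad\varrho=\frac{s_1}{s_2}\cdot\frac{h_2}{h_1}\cdot\frac{Y_2}{Y_1}. \]
At higher nodes $D$ divides $h_1$ or $h_2$. Then \eqref{eq:relation} shows that $s\,\overline{q/D}$ is the same for child and parent up to sign, and that modulo $D$,
\begin{equation}\label{eq:ratio}
\frac{Y_1}X=\frac{su}{s_1h_2}\Big(\frac{Y_2}{Y_1}\Big)^{-1}\ \text{ if }D\mid h_1,\qquad\frac{Y_2}X=-\frac{su}{s_2h_1}\cdot\frac{Y_2}{Y_1}\ \text{ if }D\mid h_2.
\end{equation}
So in terms of the variables $X,Y$ at the root, the factor is
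\[ T\big(\sigma/(XY),\,b\,(Y/X)^{\pm1}\big) \]
or its conjugate. The signs and the conjugation depend only on the position of $D$. The residue $\sigma$ depends on $\bm$ only through a factor $\beta^{-1}$. The residue $b$ is a factor independent of $\bm$ times a monomial $\prod m_i^{\pm1}$, which we now compute.

Label the leaves by $\varepsilon=(\varepsilon_0,\dots,\varepsilon_{j-1})$, where $\varepsilon_i=-1$ or $+1$ according as the ancestor of level $i$ is a first or second child. Label the nodes of level $1$ by $\delta=(\delta_1,\dots,\delta_{j-1})$ in the same way. Let $i=i(\varepsilon,\delta)$ be the largest index with $\varepsilon_i\ne\delta_i$, or $0$ if there is none. By \eqref{eq:ratio}, the entries at the leaf $\varepsilon$ have exponent $-\delta_1\cdots\delta_{i-1}$ in the monomial of $\delta$ if $i\ge1$, and exponent $\varepsilon_0$ if $i=0$. In both cases the exponent is
\[ \delta_1\cdots\delta_{j-1}\cdot\varepsilon_i\varepsilon_{i+1}\cdots\varepsilon_{j-1}. \]

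Call two leaves \emph{equivalent} if their exponents agree for every $\delta$. \emph{Each class has at most two leaves.} Indeed, let $\varepsilon\ne\varepsilon'$ be equivalent and let $t$ be the last index at which they differ. Clearly $t\ge1$. For each $i<t$ there is a $\delta$ with $i(\varepsilon,\delta)=i$ and $i(\varepsilon',\delta)=t$, and so $\varepsilon_i\cdots\varepsilon_{t-1}=-1$. Thus the first $t$ entries of $\varepsilon$ are $(1,\dots,1,-1)$, and the same holds for $\varepsilon'$. So $\varepsilon$ determines $t$ and $\varepsilon'$.

\begin{lemma}\label{lem:field}
There are numbers $a_\psi,a'_\psi$, indexed by the characters $\psi$ of $\F_D^*$, such that for all $\sigma,b,b'\in\F_D^*$ and either choice of sign,
\[ \E_{X,Y\in\F_D^*}T\Big(\frac\sigma{XY},b\Big(\frac YX\Big)^{\pm1}\Big)\overline{T\Big(\frac\sigma{XY},b'\Big(\frac YX\Big)^{\pm1}\Big)}=\sum_\psi\psi(b/b')\big(a_\psi+\chi_D(\sigma b')a'_\psi\big). \]
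Moreover $\sum_\psi(|a_\psi|+|a'_\psi|)\ll1$, and $|a_\psi|+|a'_\psi|\ll Z^{-2}$ if $\psi^2=1$.
\end{lemma}

\begin{proof}
Write $T(y,\varrho)=\sum_\psi t_\psi(y)\psi(\varrho)$. The pair $(y,x)=(\sigma/XY,(Y/X)^{\pm1})$ has density $1+\chi_D(\sigma yx)$ on $(\F_D^*)^2$. Averaging over $x$ gives the formula, with
\[ a_\psi=\E_y|t_\psi(y)|^2,\qquad a'_\psi=\E_y\chi_D(y)t_\psi(y)\overline{t_{\psi\chi_D}(y)}. \]
We have $|a'_\psi|^2\le a_\psi a_{\psi\chi_D}$ and $\sum a_\psi=\E|T|^2\ll1$. Next, $(D-1)t_\psi$ is the additive autocorrelation of $\gamma_D\bar\psi$. By Parseval's identity,
\[ a_\psi\ll\max_t\Big|\frac1D\sum_z\gamma_D(z)\bar\psi(z)e(tz/D)\Big|^2. \]
The expression being squared is $|\varphi_D(t)|/\sqrt D$ if $\psi=1$, and $|\E_x\varphi_D(x)\chi_D(x-t)|$ if $\psi=\chi_D$. Now use \eqref{eq:pseudo}.
\end{proof}

\paragraph{Averaging over $X$ and $Y$.}
Expand the square in $H_j$. Fix $s$, the entries outside $\cM$, two factorisations $\bm,\bm'$ of $\beta$, and a history for each. The first two coordinates of every state in either tree are then linear forms in $X,Y$, with coefficients of size $L^{O(1)}$ by \eqref{eq:sizes}. Apart from the two weights, the summand is the product of the following factors.
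\begin{enumerate}
\item A bounded smooth function of $(X/P,Y/P)$, with gradient $L^{O(1)}$, restricted to the convex polygon on which all the forms lie in $(P/2,P]$.
\item The integrality and coprimality conditions at the primes dividing the frequencies. These depend only on $X,Y$ and the entries modulo $Q_s$, where $Q_s=L^{O(1)}$ is the absolute value of the product of all the frequencies.
\item The integrality conditions at the primes $\ell$ in the tuples $\bu$ of the two histories. These are homogeneous linear equations modulo $\ell$. There is at least one non-trivial equation for each $\ell$, since the substitutions at higher levels are invertible modulo $\ell$.
\item The factors $|g_p|^2$ for $p\mid h$, $p\notin\cD$. Each has mean $1-1/p$.
\item For each $D$, the condition $D\nmid XY$ and the product in Lemma \ref{lem:field} or its conjugate.
\end{enumerate}
The periods in 2--5 are pairwise coprime, and their product is $N^{o(1)}$. Since $P=N^{1/2-o(1)}$, the normalised sum $P^{-2}\sum_{X,Y}$ equals the integral of factor 1 times the means of the other factors, with error $O(N^{-1/4})$. All histories together have weight $N^{o(1)}$, so these errors are negligible.

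Call $(\bm,\bm')$ \emph{tame} if every prime factor of $\beta$ lies at equivalent leaves in $\bm$ and $\bm'$.

\paragraph{Tame pairs.}
Each $\bm$ has at most $4^{kn}$ tame partners, and we use $2|W\overline{W'}|\le|W|^2+|W'|^2$. By \eqref{eq:weight} and the Cauchy--Schwarz inequality, $|W_j|^2$ is at most $\Lambda^{O(2^j)}$ times the weighted sum of $\prod_D|T|^2$ over valid histories. For each history the average over $X,Y$ factors as above, and $\prod|g_p|^2\prod|T|^2$ has mean $O(1)$. So we may remove this product at the cost of a constant, and use \eqref{eq:weight} again. The tame pairs therefore contribute at most $\Lambda^{O(2^j)}$ to $H_j$.

\paragraph{The other pairs.}
List the prime factors of $m_1,\dots,m_n$ in blocks of $k$, so that each $\bm$ is listed $k!^n$ times. Then $\bm'$ is described by a map from the $kn$ positions to $\{1,\dots,n\}$. There are at most $n^{kn}=L^{O(1)}$ such maps. Fix one that is not tame, and a position that it sends to an inequivalent leaf. Fix the primes in all other positions. The remaining prime $p$ runs over the elements of $\cG$ in a subinterval of $(y/2,y]$, with at most $kn$ omissions. Here $y$ is $M$ divided by the other primes in its block.

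We sum over $p$ for a fixed pair of histories. The five factors depend on $p$ as follows.
\begin{enumerate}
\item The integral is a Lipschitz function of $\log p$ with constant $L^{O(1)}$. Indeed, changing $\log p$ by $\epsilon$ changes each linear form by at most $\epsilon L^{O(1)}P$, and a form that comes near $P/2$ or $P$ has gradient $\gg1$.
\item The mean depends only on $p\bmod Q_s$.
\item The mean is $\prod_\ell\ell^{-r_\ell}$, where $r_\ell\ge1$ is the rank of a matrix over $\F_\ell$ whose entries are polynomials of bounded degree in $p$. Since $\ell>y$, this mean is constant apart from $O(1)$ values of $p$.
\item The only dependence is a factor $1-1/p$.
\item The exponent of $p$ in $\sigma b'$ is even, and its exponent in $b/b'$ is $0$ or $\pm2$. For at least one prime $D_0$ it is $\pm2$. By Lemma \ref{lem:field}, the product of the means is $O(Z^{-2})$ plus a combination, of bounded $\ell^1$ norm, of values $\psi(p)$ of characters whose conductors are divisible by $D_0$ and at most $\Delta^{2^l}$. None of these characters is exceptional.
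\end{enumerate}
Split the range of $p$ into intervals of length at most $y/\sqrt Z$ and into classes modulo $Q_s$. The sum over $p$ is then at most $L^{O(1)}yZ^{-1/2}\prod\ell^{-1}$, with the product over the distinct primes $\ell$.

Now sum over the two histories with their weights. There are $L^{O(1)}$ choices of frequencies and $O(1)$ patterns of coincidences among the primes $\ell$. Each occurrence of a prime has weight $O(L)$, and $\sum_{\ell\in\cP(U_i)}1/\ell\le1$. So we obtain $L^{O(1)}yZ^{-1/2}$. Finally, the sum of $y$ over the fixed primes, divided by $k!^n|\cM|^n$, is at most
\[ \frac M{|\cM|}\cdot\frac1{k!}\Big(\sum_{p\in\cG}\frac1p\Big)^{k-1}\le L^{O(1)}. \]
The pairs that are not tame thus contribute $L^{O(1)}Z^{-1/2}=o(1)$ to $H_j$. \qed

\subsection{Proof of Proposition \ref{prop:centre}}\label{sec:centre}

Choose an even $m\asymp L^{1/10}$ such that $S=\Delta^m/N$ lies in $[\Delta^{3/2},\Delta^{7/2})$. Let $Q$ be a product of $\lfloor L^{17/20}\rfloor$ distinct primes of $\cG$, so that $Q=\Delta^{o(1)}$. Put
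\[ \nu(n)=\prod_{p\mid Q}\frac{1_{\Omega_p}(n)}{\alpha_p}=\sum_{a\bmod Q}\widehat\nu(a)e(an/Q),\qquad\Gamma=\prod_{p\mid Q}\alpha_p^{-1}. \]
Then $\nu=\Gamma$ on $\A$, $|\widehat\nu|\le1$ and $\log\Gamma\asymp L^{17/20}$.

\paragraph{A large sum.}
Let $x_1,\dots,x_r\in\{0,\pm1\}$ have sum $x$, let $r'$ of them be non-zero, and let $e_i$ be their elementary symmetric functions. Then $(i+1)e_{i+1}=xe_i-(r'-i+1)e_{i-1}$. If $r'\ge m$, this identifies $m!\,e_m$ with the value at $x$ of the characteristic polynomial of a symmetric tridiagonal matrix of norm at most $2\sqrt{mr}$. If $r'<m$, then $e_m=0$ and $|x|\le\sqrt{mr}$. In either case
\[ m!\,e_m\ge(x/2)^m-2(4\sqrt{mr})^m. \]
Apply this to the numbers $\epsilon_p\chi_p(n-t_p)$, $p\in\cR$, multiply by $w(n/N)\nu(n)/|\cR|^m$ and sum over $n$. The negative term contributes $\sqrt{N/S}\,Z^{O(m)}$, which is negligible. By \eqref{eq:bias},
\[ \E_q\Big|\sum_nw(n/N)\nu(n)\Big(\frac{n-t_q}q\Big)\Big|\ge\Gamma\sqrt N\,Z^{-O(m)}. \]
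Here $q$ is the product of a random $m$-tuple of distinct primes of $\cR$, and $t_q\equiv t_p\bmod p$ for $p\mid q$. By Poisson summation and the evaluation of the Gauss sum, the inner sum has modulus $Nq^{-1/2}|\Sigma(q)|$, where
\[ \Sigma(q)=\sum_{0<|s|\le SQ}\widehat\nu(s\bar q)\Big(\frac sq\Big)e(s\theta_q)\,\widehat w\Big(\frac{sN}{qQ}\Big),\qquad\theta_q=-\frac{t_q\overline Q}q. \]
Hence $\E_q|\Sigma(q)|\ge\Gamma^{1-o(1)}\sqrt S$.

Write $s=db$, where $d>0$ is squarefree and coprime to $Q$, and $b=\pm gj^2$ with $g\mid Q$. Replacing $(\frac sq)$ by $(\frac dq)(\frac{\pm g}q)$ changes $\Sigma(q)$ by $O(mSQ/\Delta^2)=o(\sqrt S)$.

\paragraph{The terms with $d>Q^4$.}
Write $\widehat w$ as a Fourier integral. The contribution of these terms is then $\ll\sup_\theta|\sum_{d>Q^4}(\frac dq)a_d|$, where
\[ a_d=\sum_{|b|\le SQ/d}\Big(\frac{\pm g}q\Big)\widehat\nu(db\bar q)e(db\theta). \]
The sequence $(a_d)$ depends only on $\theta$ and $q\bmod4Q$. With error $O(1)$ we may restrict $\theta$ to a grid, leaving $S^{O(1)}$ sequences.

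Let $h=\lceil L^{3/50}\rceil$. Bound the $2h$-th power of the supremum by the sum over these sequences. Then replace $\E_q$ by the average over all odd $q\le\Delta^m$, which costs a factor $Z^{O(m)}$. Tuples with $d_1\cdots d_{2h}\ne\square$ give non-principal character sums and contribute $S^{O(h)}/N=o(1)$. Since $(S^{O(1)}Z^{O(m)})^{1/2h}=\Gamma^{o(1)}$, Lemma \ref{lem:misc}(a) shows that the mean of the supremum is at most
\begin{equation}\label{eq:bonami}
\Gamma^{o(1)}\max\Big(1+\sum_{d>Q^4}(2h)^{\omega(d)}|a_d|^2\Big)^{1/2}.
\end{equation}

Consider a range $D<d\le2D$. We have $(2h)^{\omega(d)}\le2h\sum_{t\mid d,\,t\le\sqrt d}(2h)^{2\omega(t)}$. For each $t$, sum $|a_d|^2$ over all multiples $d$ of $t$ that are coprime to $Q$, squarefree or not, and expand the square. For a given pair $b,b'$ we are summing a linear phase times a function of period $Q$, over an interval of length $O(D/t)$, and $D/t\gg Q^2$. The sum is therefore $\ll D/t$ times the largest Fourier coefficient of that function. This coefficient is a product over $p\mid Q$, and the factor at $p$ is at most
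\[ 1\ \text{ if }p\mid(b,b'),\qquad\frac{\alpha_p^{-1}-1}p\ \text{ if }p\nmid bb',\qquad\frac1p\ \text{ otherwise}. \]
The second bound is Parseval's identity, and the third holds because $|1_{\Omega_p}/\alpha_p-1|\le1$. For $g_0\mid Q$, the number of $|b|\le SQ/D$ with $(b,Q)=g_0$ is $\ll\sqrt{SQ/Dg_0}$. Summing over $b,b'$ gives
\[ \ll\frac Dt\cdot\frac{SQ}D\prod_{p\mid Q}\Big(\frac{\alpha_p^{-1}}p+\frac2{p^{3/2}}\Big)\ll\frac{S\Gamma}t. \]
The sums over $t$ and $D$ cost $L^{O(h^2)}=\Gamma^{o(1)}$. So \eqref{eq:bonami} is at most $\Gamma^{1/2+o(1)}\sqrt S$, which is negligible.

\paragraph{The terms with $d\le Q^4$.}
The sum of these terms has mean modulus at least $2\sqrt S$, and is always at most $Q^{O(1)}\sqrt S$ in modulus. So it has modulus at least $\sqrt S$ for a proportion $Q^{-O(1)}$ of the tuples. For such a tuple, fix $d$, $\pm g$ and $j\bmod Q$ by the pigeonhole principle, and remove $\widehat w$ by partial summation. We are left with a quadratic exponential sum of length at most $\sqrt S$ and modulus at least $Q^{-O(1)}\sqrt S$, with leading coefficient $\pm dgQ^2\theta_q$. By Lemma \ref{lem:misc}(b) there are integers $u_q,v_q$ with
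\[ v_qt_q\equiv u_q\bmod q,\qquad1\le v_q\le Q^{O(1)},\qquad|u_q|\le Q^{O(1)}q/S\le Q^{O(1)}N. \]

Some choice of $m-1$ primes is completed to such a tuple by every prime in a set $\cR'$ of size $\Delta^{1-o(1)}$. For two of these tuples, $u_qv_{q'}-u_{q'}v_q$ is divisible by the product of the $m-1$ primes, which is $NS\Delta^{-1-o(1)}>N\Delta^{1/3}$. It therefore vanishes. So all these tuples give the same fraction $u/v$. \qed

\section{Proof of Theorem \ref{thm:finite}, sums of two quadratic sets}

By Lemma \ref{lem:local} we may apply Theorem \ref{thm:general}, with $\epsilon=1/1000$ and $C+3$ in place of $C$, to any subset of $\A$ or $\B$ with at least $\sqrt NL^{-C-3}$ elements. Remove quadratic pieces from each set until fewer elements than this remain. The remaining elements take part in $O(N/L^2)=o(NV(N))$ sums, and we discard them. Each set has at least one piece.

\paragraph{The pieces have opposite centres.}
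Take pieces $\{(dx^2+u)/v:x\in\mathcal X\}$ of $\A$ and $\{(d'y^2+u')/v':y\in\mathcal Y\}$ of $\B$, and let $z=N^{1/10}$. By Lemma \ref{lem:large}(b), for all but $O(N^{2\epsilon})$ primes $p\in(z/2,z]$, both $\mathcal X$ and $\mathcal Y$ occupy at least $9p/10$ classes and $p\nmid dd'vv'$. Let $p\in\cP_0$ be such a prime. The conic
\[ \frac dvx^2+\frac{d'}{v'}y^2+\frac uv+\frac{u'}{v'}=0 \]
over $\F_p$ has no point in $\mathcal X\times\mathcal Y$. Each value of $x$ or $y$ gives at most two points, so it has at most $2p/5$ points. But it has at least $p-1$ points unless its constant term vanishes modulo $p$. This holds for more than $2L$ primes, so $u'/v'=-u/v$. The conic then has $2p-1$ points unless $\chi_p(-dd')=-1$. Thus all pieces of $\A$ have the same $u/v$, all pieces of $\B$ have $-u/v$, and $\chi_p(-dd')=-1$ for all but $O(N^{2\epsilon})$ primes of $\cP_0\cap(z/2,z]$.

\paragraph{There are boundedly many values of $d$ and $d'$.}
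Suppose that distinct values $d_1,\dots,d_r$ occur for $\A$, with $r$ fixed, and let $\psi_i$ be the real primitive character attached to $d_i$. These characters agree at all but $O(rN^{2\epsilon})$ primes of $\cP_0\cap(z/2,z]$. Let $\lambda_t$ be Selberg's weights for sifting an interval by the primes up to $z^{1/4}$, so that $|\lambda_t|\le1$ and $\lambda_t=0$ for $t>z^{1/4}$. Then
\[ \frac{r^2\kappa z}{2\log z}\le\sum_{n\le z}\Big(\sum_{t\mid n}\lambda_t\Big)^2\Big(\sum_i\psi_i(n)\Big)^2\ll\frac{rz}{\log z}+r^2z^{1/2}N^{2\epsilon}, \]
because $\psi_i\psi_j$ is non-principal, of modulus $O(N^{2\epsilon})$, when $i\ne j$. So $r\ll1/\kappa$, and the same holds for $\B$.

Merge the pieces with equal $d$, and likewise for $d'$. It remains to show that for each pair $d,d'$ the set
\[ \mathcal C=\{(dx^2+d'y^2)/v:x\in\mathcal X,\ y\in\mathcal Y\} \]
has $o(NV(N))$ elements.

\paragraph{Large coefficients.}
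The set $\mathcal X$ lies in an interval of length $\sqrt{vN/|d|}$. Since $dx^2\equiv-u\bmod v$ and $(u,v)=1$, it lies in at most $2^{\omega(v)+1}$ classes modulo $v$. The same applies to $\mathcal Y$. For each $p\in\cP_0$ with $p\le z$ and $p\nmid v$, at least one of $\mathcal X,\mathcal Y$ contains no multiple of $p$. As $V(z)\ll V(N)$, Selberg's sieve gives
\[ |\mathcal X||\mathcal Y|\ll\frac{4^{\omega(v)}}{\phi(v)\sqrt{|dd'|}}\,NV(N)\ll\frac{NV(N)}{\sqrt{v|dd'|}}. \]
We may therefore assume that $v,d,d'$ are fixed.

\paragraph{Fixed coefficients.}
Let $\cR$ be a fixed finite set of primes $p\nmid2vdd'$ with $\chi_p(-dd')=1$. We can make $\lambda=\sum_{p\in\cR}1/p$ as large as we please. Let $\omega_\cR(n)$ count the primes of $\cR$ dividing $n$. For $p\in\cR$, the form $dx^2+d'y^2$ has $2p-1$ zeros modulo $p$, and if $p\in\cP_0$ then $\mathcal X\times\mathcal Y$ avoids them all. Split into classes modulo $\prod_{p\in\cR}p$, and sieve each class by the other primes of $\cP_0$ up to $z$ as before. For large $N$ this gives
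\begin{align*}
\sum_{n\in\mathcal C}(3/2)^{\omega_\cR(n)}&\ll NV(N)\prod_{p\in\cR\setminus\cP_0}\Big(1+\frac1{2p}\Big),\\
\sum_{x\in\mathcal X,\,y\in\mathcal Y}(2/3)^{\omega_\cR(dx^2+d'y^2)}&\ll NV(N)\prod_{p\in\cR\setminus\cP_0}\Big(1-\frac{2p-1}{3p^2}\Big)\prod_{p\in\cR\cap\cP_0}\Big(1-\frac1p\Big),
\end{align*}
with implied constants independent of $\cR$. By the Cauchy--Schwarz inequality, $|\mathcal C|^2$ is at most the product of the two left hand sides. Hence $|\mathcal C|\ll e^{-\lambda/12}NV(N)$. Since $\lambda$ is arbitrary, the theorem follows. \qed

\section{Proofs of Theorems \ref{thm:semigroup} and \ref{thm:sifted}, infinite sets}

To deal with summands of very different sizes we use the following special case of \cite[Theorem 4.1(1)]{EH}.

\begin{theorem}[Elsholtz and Harper]\label{thm:EH}
Fix $0<c\le1$ and let $x$ be large. Let $\cP_1$ be a set of primes that accounts for a proportion at least $c$ of $\sum_{y/2<p\le y}\log p$ whenever $x^{1/10}\le y\le x^{1/2}$. Suppose that $|\A|,|\B|\ge2$, and that $\A+\B\subseteq[1,x]$ has $\sigma x$ elements, none divisible by a prime of $\cP_1$. Put $K=1000(\sigma c^2)^{-1}\log^2x$. Suppose that $\sum2^{\omega(q)}/q\ge10/\sigma$, the sum being over squarefree $1<q\le\sqrt x$ composed of primes $p\in\cP_1$ with $p\ge K^3$. Then $|\A|,|\B|\gg\sigma\sqrt x/\log^4x$.
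\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:sifted}]
Suppose that $\A+\B$ differs from $\cS$ in finitely many elements. Let $N\to\infty$ through values with $\cS(N)\gg NV(N)$. Each element of $\cS\cap(3\sqrt N,N]$ is a sum $a+b$ in which one term exceeds $\sqrt{2N}$. So after possibly exchanging $\A$ and $\B$, the sets
\[ \A'=\A\cap[1,N],\qquad\B'=\B\cap(\sqrt{2N},N] \]
satisfy $|\A'+\B'|\gg NV(N)$. We may also assume that $|\B'|\ge2$. Otherwise $|\A'|\gg NV(N)$, and we exchange $\A$ and $\B$ again.

The sumset $\A'+\B'$ lies in $\cS\cap(\sqrt{2N},2N]$, so its elements have no prime factor in $\cP_1=\cP_0\cap[1,\sqrt{2N}]$. We apply Theorem \ref{thm:EH} with $x=2N$. Here $\sigma\gg V(N)\gg1/L$, so $K\ll L^3$. Give each squarefree product $q$ of primes in $\cP_1\cap[K^3,x^{1/20}]$ the weight $2^{\omega(q)}/q$. The total weight is $\gg V(N)^{-2}(\log L)^{-2}$, and the weighted mean of $\log q$ is at most $(\frac1{10}+o(1))\log x$. So at least half of the weight lies on $q\le\sqrt x$. Since $\cP_0$ is dense, $1/V(N)$ exceeds a fixed power of $L$, and the hypothesis of Theorem \ref{thm:EH} holds.

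We conclude that $|\A'|,|\B'|\ge\sqrt N/L^6$. Theorem \ref{thm:finite} now gives $|\A'+\B'|=o(NV(N))$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semigroup}]
Let $\cP_0$ be the complement of $\cT$ in the primes. The products $mp$, with $m\in\cQ(\cT)$, $m\le x^{1/3}$ and $p\in\cT\cap(x/2m,x/m]$, are distinct. Therefore
\[ \cQ(\cT)(x)\gg\frac x{\log x}\sum_{\substack{m\le x^{1/3}\\m\in\cQ(\cT)}}\frac1m\ge\frac{xV(x)}{\log x}\sum_{m\le x^{1/3}}\frac1m\gg xV(x), \]
and Theorem \ref{thm:sifted} applies.
\end{proof}

\end{document}
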